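\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Sharp wave Strichartz inequalities]{Sharp Strichartz Inequalities and Symmetry Breaking for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp constant and all maximizers of the $L_t^qL_x^\infty$ Strichartz inequalities for the wave equation, for every $d\geq 2$ and every finite $q$ for which they hold. The maximizers are explicit and are not radial. They focus along a straight line, whose speed exceeds the speed of light when $d\geq 3$. We deduce that the maximizers of the $L_t^qL_x^r$ inequalities, whose existence was proved by Bulut \cite{Bulut}, are not radial when $r$ is large. This includes the energy space in $\R^3$, where we also find the exact growth rate of the sharp constant as $r\to\infty$.
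\end{abstract}
\maketitle

\section{INTRODUCTION}
Let $d\geq 2$, and let $u:\R\times\R^d\to\mathbb{C}$ solve the linear wave equation
\begin{equation}\label{ivp}
\left\lbrace\begin{split}
\partial_{tt}u-\Delta u&=0,\\
(u(0),\partial_tu(0))&=(u_0,u_1)\in\Hs:=\dot H^s\times\dot H^{s-1}(\R^d).
\end{split}\right.
\end{equation}
We write $\|u\|_{\Hs}$ for the norm of the data. The Strichartz inequalities \cite{Strichartz,GinibreVelo,KeelTao} have the form
\begin{equation}\label{str}
\|u\|_{L_t^qL_x^r(\R\times\R^d)}\leq W_{q,r}\|u\|_{\Hs},\qquad \frac1q+\frac dr=\frac d2-s .
\end{equation}
Throughout, $W_{q,r}$ is the sharp constant, and a \emph{maximizer} is a nonzero solution which gives equality. For $r=\infty$ and $q<\infty$, the inequality holds if $q>\max\{2,\frac4{d-1}\}$, see \cite{FangWang}, and it fails at the endpoint of this range \cite{KlainermanMachedon,FangWang,GLNY}.

Maximizers are known to exist in great generality. Using the profile decomposition of Bahouri and G\'erard \cite{BahouriGerard}, Bulut \cite{Bulut} proved their existence for $d\geq3$, $s\geq1$ and all admissible $q,r\in(2,\infty)$. Further existence results are due to Fanelli, Vega and Visciglia \cite{FVV} and to Ramos \cite{Ramos}. These arguments give neither the constant nor the shape of the maximizers.

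Both have been found for some isolated exponents. Foschi \cite{Foschi} treated $L^4_{t,x}$ in $d=3$, as well as $L^6_{t,x}$ for the one-sided propagator in $d=2$. Bez and Rogers \cite{BezRogers} treated $L^4_{t,x}$ in $d=5$, and Bez and Jeavons \cite{BezJeavons} treated $L^4_{t,x}$ in $d=4$. In each of these cases the maximizers are radial, up to the symmetries of the inequality. The natural candidate is not always the right one. Negro \cite{Negro} disproved Foschi's conjecture for \eqref{ivp} with $s=\frac12$ in even dimensions. For the Schr\"odinger equation, Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} recently showed that Gaussians do not always maximize the mixed norms.

In this paper we solve the problem on the whole edge $r=\infty$ of the admissible region, in every dimension. Let $d\omega$ be the uniform probability measure on $\Sp^{d-1}$, and set
\begin{equation}\label{kappa}
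\kappa(\rho):=\int_{\Sp^{d-1}}|1+\rho\,\omega_1|^{-2/q}\,d\omega,\qquad \rho\geq0 .
\end{equation}
By Lemma \ref{speed} below, $\kappa$ attains its maximum at exactly one point $v_*=v_*(d,q)$. We have $v_*=1$ if $d=2$, and $v_*>1$ if $d\geq3$.

\begin{theorem}\label{main}
Let $d\geq2$, $\max\{2,\frac4{d-1}\}<q<\infty$ and $s=\frac d2-\frac1q$. Then
\begin{equation}\label{const}
W_{q,\infty}^2=\frac{|\Sp^{d-1}|}{2(2\pi)^{d-2/q}}\,\frac{\Gamma(1/q)}{\Gamma(1-1/q)}\,\kappa(v_*).
\end{equation}
The maximizers are exactly the functions $c\,U_v(\mu(t-t_0),\mu(x-x_0))$, where
\begin{equation}\label{Uv}
U_v(t,x):=\int_{\Sp^{d-1}}\frac{d\omega}{\big((t+x\cdot\omega)^2+(1+v\cdot\omega)^2\big)^{1/q}},
\end{equation}
and where $c\in\mathbb{C}\setminus\{0\}$, $\mu>0$, $(t_0,x_0)\in\R\times\R^d$, and $v\in\R^d$ satisfies $|v|=v_*$.
\end{theorem}

For example, when $d=3$ and $q=4$, formula \eqref{k3} below gives
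\[
v_*=\frac2{\sqrt3},\qquad W_{4,\infty}^2=\frac{3^{3/4}\,\Gamma(1/4)}{4\pi^{3/2}\,\Gamma(3/4)} .
\]

We call a solution \emph{radial} if it is invariant under all rotations of $\R^d$ about some fixed point. The function $U_v$ is not radial. It focuses along the line $x=vt$, which is spacelike when $d\geq3$. This loss of symmetry persists for finite $r$, on every scaling line which reaches $r=\infty$.

\begin{theorem}\label{break}
Let $d\geq3$ and $\frac{d-1}2\leq s<\frac d2$, and let $q=q(r)$ be given by the scaling condition in \eqref{str}. There is $r_*=r_*(d,s)<\infty$ such that no maximizer of \eqref{str} is radial when $r_*<r<\infty$.

Suppose moreover that $s>\frac{d-1}2$, and put $q_\infty=2/(d-2s)$. Then $W_{q,r}\to W_{q_\infty,\infty}$ as $r\to\infty$. Any sequence of normalized maximizers with $r\to\infty$ has a subsequence which, after translations and dilations, converges in $\Hs$ to a maximizer of Theorem \ref{main} with exponent $q_\infty$.
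\end{theorem}

Maximizers exist for all these exponents by \cite{Bulut}. To our knowledge, Theorem \ref{main} is the first determination of the sharp constant in \eqref{str} for a continuum of finite exponents $q$. We also know of no earlier case of \eqref{str} in which symmetry breaking has been proved.

The line $s=\frac{d-1}2$ ends at the forbidden pair $(2,\infty)$. For $d=3$ it is the line of energy--Strichartz inequalities. There we find the exact rate at which the sharp constant blows up.

\begin{theorem}\label{rate}
Let $d\geq3$, $s=\frac{d-1}2$ and $\frac1q=\frac12-\frac dr$. Then, with $0^0=1$,
\[
\lim_{r\to\infty}\frac{W_{q,r}^2}{r}=\frac{\pi|\Sp^{d-2}|}{(2\pi)^d}\,\frac{m_d}{d\,e},\qquad m_d:=\frac{(d-3)^{(d-3)/2}}{(d-2)^{(d-2)/2}} .
\]
In particular, $W_{q,r}^2\sim r/(12\pi e)$ for data in $\dot H^1\times L^2(\R^3)$.
\end{theorem}

We do not determine $W_{q,r}$ for any individual finite $r$. In particular, our results do not settle Foschi's conjecture or the diagonal energy--Strichartz inequality.

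The proof starts by replacing the supremum in $x$ with evaluation along an arbitrary measurable curve. This is the Kolmogorov--Seliverstov--Plessner linearization. It was used with random curves to disprove endpoint Strichartz estimates by Montgomery-Smith \cite{MS} and by Guo, Li, Nakanishi and Yan \cite{GLNY}. Our observation is that, for the two-sided wave equation, the resulting kernel is positive and is maximized at all pairs of times simultaneously by a straight line of speed $v_*$. Along such a line the problem becomes Lieb's sharp Hardy--Littlewood--Sobolev inequality in one dimension.

\subsection*{Organization of the paper}
Section 2 fixes notation and collects the tools. In Section 3 we prove Theorem \ref{main}, together with the compactness of maximizing sequences. Section 4 contains the proofs of Theorems \ref{break} and \ref{rate}. Appendix A studies the function $\kappa$, and Appendix B proves a critical Gagliardo--Nirenberg inequality.

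\section{NOTATION AND PRELIMINARIES}
We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\|f\|_{\dot H^s}=\||\nabla|^sf\|_{L^2}$, and we put
\[
\|u\|_{\Hs}^2=\|u_0\|_{\dot H^s}^2+\|u_1\|_{\dot H^{s-1}}^2,\qquad \theta:=d-2s .
\]
We always have $0<\theta\leq1$. Since the $\Hs$ norm is conserved, the Sobolev inequality gives
\begin{equation}\label{sob}
\|u\|_{L_t^\infty L_x^{2d/\theta}}\leq C\|u\|_{\Hs}.
\end{equation}

We represent solutions by plane waves, as in \cite{LaxPhillips}. Let $X$ be the Hilbert space $L^2(\R\times\Sp^{d-1},|\lambda|^{\theta-1}d\lambda\,d\omega)$. To $\Phi\in X$ we associate
\begin{equation}\label{plane}
u(t,x)=\int_{\Sp^{d-1}}\int_\R e^{i\lambda(t+x\cdot\omega)}\,\Phi(\lambda,\omega)\,|\lambda|^{\theta-1}\,d\lambda\,d\omega .
\end{equation}
In polar coordinates this says that
\[
\hat u(t,\xi)=\frac{(2\pi)^d}{|\Sp^{d-1}|}\,|\xi|^{\theta-d}\Big(e^{it|\xi|}\Phi\big(|\xi|,\tfrac{\xi}{|\xi|}\big)+e^{-it|\xi|}\Phi\big(-|\xi|,-\tfrac{\xi}{|\xi|}\big)\Big).
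\]
By Plancherel's theorem and the parallelogram law, $\Phi\mapsto u$ is a bijection from $X$ onto the solutions of \eqref{ivp}, and
\begin{equation}\label{iso}
\|u\|_{\Hs}^2=N_d\|\Phi\|_X^2,\qquad N_d:=\frac{2(2\pi)^d}{|\Sp^{d-1}|}.
\end{equation}
We call $\Phi$ the \emph{amplitude} of $u$. Let $\D\subset X$ be the dense subspace of smooth functions with compact support in $\{\lambda\neq0\}$. If $\Phi\in\D$, then $u$ is smooth and bounded, and $u(t)$ is a Schwartz function for each $t$.

By a \emph{symmetry} we mean a map
\[
u\mapsto e^{i\vartheta}\mu^{\theta/2}u(\mu(t-t_0),\mu(x-x_0)).
\]
Symmetries preserve both sides of \eqref{str}. They act unitarily on amplitudes, by
\begin{equation}\label{sym}
\Phi\mapsto e^{i\vartheta}\mu^{-\theta/2}e^{-i\lambda(t_0+x_0\cdot\omega)}\Phi(\lambda/\mu,\omega).
\end{equation}

The next lemma is proved in Appendix A.

\begin{lemma}\label{speed}
Let $d\geq2$ and $0<\theta=2/q<\min\{1,\frac{d-1}2\}$. The function $\kappa$ in \eqref{kappa} is positive and continuous on $[0,\infty)$, and it tends to $0$ at infinity. It attains its maximum at a unique point $v_*$. We have $v_*=1$ if $d=2$, and $v_*>1$ if $d\geq3$.
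\end{lemma}

We use the following form of the Hardy--Littlewood--Sobolev inequality. The constant and the maximizers are due to Lieb \cite{Lieb}, and the compactness is due to Lions \cite{Lions}.

\begin{lemma}\label{HLS}
Let $0<\theta=2/q<1$. For all $f,g\in L^{q'}(\R)$,
\[
\iint\frac{|f(t)||g(t')|}{|t-t'|^\theta}\,dt\,dt'\leq L_\theta\|f\|_{q'}\|g\|_{q'},\qquad L_\theta:=\pi^{\theta-\frac12}\frac{\Gamma(\frac{1-\theta}2)}{\Gamma(1-\frac\theta2)} .
\]
Equality holds for $f=g=h_0$, where $h_0(t):=(\pi(1+t^2))^{-1/q'}$. This function has norm one in $L^{q'}$ and satisfies $|\cdot|^{-\theta}*h_0=L_\theta h_0^{q'-1}$.

Suppose that $f_n\geq0$ and $\|f_n\|_{q'}=1$, and that the double integral with $f=g=f_n$ tends to $L_\theta$. Then, along a subsequence, $\mu_n^{1/q'}f_n(\mu_n(\cdot-t_n))\to h_0$ in $L^{q'}$ for some $\mu_n>0$ and $t_n\in\R$.
\end{lemma}

Note that $h_0\in L^1$, because $q'<2$.

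\section{MAXIMIZERS FOR THE $L_t^qL_x^\infty$ STRICHARTZ INEQUALITIES}
In this section $d$ and $q$ are as in Theorem \ref{main}, so that $\theta=2/q$. We first compute the sharp constant, and then we study maximizing sequences.

\subsection{The Sharp Constant}
For a measurable curve $\gamma:\R\to\R^d$ and $h\in L^1\cap L^{q'}(\R)$, define
\[
\Phi_{\gamma,h}(\lambda,\omega):=\int_\R e^{-i\lambda(t+\gamma(t)\cdot\omega)}h(t)\,dt .
\]
We also put
\[
a_\theta:=2\Gamma(\theta)\cos\frac{\pi\theta}2,\qquad M^2:=a_\theta\,\kappa(v_*)\,L_\theta .
\]

\begin{lemma}\label{curve}
We have $\Phi_{\gamma,h}\in X$, and
\begin{equation}\label{energy}
\|\Phi_{\gamma,h}\|_X^2=a_\theta\iint\kappa\Big(\frac{|\gamma(t)-\gamma(t')|}{|t-t'|}\Big)\frac{h(t)\overline{h(t')}}{|t-t'|^\theta}\,dt\,dt'\leq M^2\|h\|_{q'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$ and $y\in\R$,
\begin{equation}\label{abel}
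\int_\R e^{-\tau|\lambda|}e^{i\lambda y}|\lambda|^{\theta-1}d\lambda=2\Gamma(\theta)\,\mathrm{Re}\,(\tau-iy)^{-\theta}.
\end{equation}
This is bounded in modulus by $2\Gamma(\theta)|y|^{-\theta}$. For $y\neq0$ it tends to $a_\theta|y|^{-\theta}$ as $\tau\to0$.

Take $y=t-t'+(\gamma(t)-\gamma(t'))\cdot\omega$. By rotation invariance,
\[
\int_{\Sp^{d-1}}|y|^{-\theta}d\omega=\kappa\Big(\frac{|\gamma(t)-\gamma(t')|}{|t-t'|}\Big)|t-t'|^{-\theta}\leq\kappa(v_*)|t-t'|^{-\theta}.
\]
Hence, by Lemma \ref{HLS}, the integral of $|y|^{-\theta}|h(t)||h(t')|$ in $(t,t',\omega)$ is at most $\kappa(v_*)L_\theta\|h\|_{q'}^2$. Fubini's theorem and \eqref{abel} give
\[
\iint e^{-\tau|\lambda|}|\Phi_{\gamma,h}|^2|\lambda|^{\theta-1}d\lambda\,d\omega=2\Gamma(\theta)\iiint\mathrm{Re}\,(\tau-iy)^{-\theta}\,h(t)\overline{h(t')}\,dt\,dt'\,d\omega .
\]
Let $\tau\to0$, using monotone convergence on the left and dominated convergence on the right. This proves \eqref{energy}.
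\end{proof}

Let $u$ have amplitude $\Phi\in\D$. By \eqref{plane} and Fubini's theorem,
\[
\int u(t,\gamma(t))\overline{h(t)}\,dt=\langle\Phi,\Phi_{\gamma,h}\rangle_X .
\]
Fix a dense sequence $(x_j)$ in $\R^d$ and $\epsilon>0$. Let $\gamma(t)$ be the first $x_j$ with $|u(t,x_j)|\geq(1-\epsilon)\|u(t)\|_\infty$. This curve is measurable. The duality between $L^q$ and $L^{q'}$ therefore gives
\begin{equation}\label{dual}
\|u\|_{L_t^qL_x^\infty}=\sup\big\{|\langle\Phi,\Phi_{\gamma,h}\rangle_X|:\ \gamma\text{ measurable},\ h\in L^1\cap L^{q'},\ \|h\|_{q'}=1\big\}.
\end{equation}
By Lemma \ref{curve},
\begin{equation}\label{upper}
\|u\|_{L_t^qL_x^\infty}\leq M\|\Phi\|_X .
\end{equation}
By density, \eqref{upper} holds for all $\Phi\in X$; the limit is identified with the solution by \eqref{sob}. Both sides of \eqref{dual} are then continuous on $X$, so \eqref{dual} also holds for all $\Phi\in X$.

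Now let $|v|=v_*$ and take $\gamma(t)=vt$, $h=h_0$. The corresponding function is
\begin{equation}\label{Psi}
\Psi_v(\lambda,\omega):=\Phi_{\gamma,h_0}(\lambda,\omega)=\widehat{h_0}\big(\lambda(1+v\cdot\omega)\big).
\end{equation}
By \eqref{energy} and Lemma \ref{HLS}, $\|\Psi_v\|_X=M$. So \eqref{dual} shows that $\Phi=\Psi_v$ gives equality in \eqref{upper}, and hence $W_{q,\infty}^2=M^2/N_d$. The duplication and reflection formulas for $\Gamma$ give
\[
a_\theta L_\theta=(2\pi)^\theta\,\frac{\Gamma(\theta/2)}{\Gamma(1-\theta/2)} .
\]
This proves \eqref{const}.

To compute the solution with amplitude $\Psi_v$, insert $e^{-\tau|\lambda|}\Psi_v$ in \eqref{plane}, use \eqref{abel}, and let $\tau\to0$. The result is
\[
a_\theta\int_{\Sp^{d-1}}\int_\R\frac{h_0(t')\,dt'\,d\omega}{|t+x\cdot\omega-t'(1+v\cdot\omega)|^\theta}=a_\theta L_\theta\,\pi^{-1/q}\,U_v(t,x).
\]
The equality follows from the equation for $h_0$ in Lemma \ref{HLS}. The passage to the limit is justified by dominated convergence, since $U_v\leq\kappa(v_*)$. Thus all the functions listed in Theorem \ref{main} are maximizers.

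\subsection{Compactness of Maximizing Sequences}
\begin{proposition}\label{compact}
Let $u_n$ be solutions with amplitudes $\Phi_n$. Suppose that $\|\Phi_n\|_X=1$ and $\|u_n\|_{L_t^qL_x^\infty}\to M$. After passing to a subsequence and applying symmetries, we have $\Phi_n\to\Psi_v/M$ in $X$ for some $v$ with $|v|=v_*$.
\end{proposition}

\begin{proof}
By \eqref{dual}, choose $\gamma_n$ and $h_n$ with $\|h_n\|_{q'}=1$ and $\langle\Phi_n,\Phi_{\gamma_n,h_n}\rangle_X\to M$. Since $\|\Phi_{\gamma_n,h_n}\|_X\leq M$, it follows that
\begin{equation}\label{close}
\|\Phi_{\gamma_n,h_n}\|_X\to M,\qquad \|M\Phi_n-\Phi_{\gamma_n,h_n}\|_X\to0 .
\end{equation}
The symmetry \eqref{sym} sends $\Phi_{\gamma,h}$ to $\Phi_{\tilde\gamma,\tilde h}$, where
\[
\tilde\gamma(t)=x_0+\mu^{-1}\gamma(\mu(t-t_0)),\qquad \tilde h(t)=e^{i\vartheta}\mu^{1/q'}h(\mu(t-t_0)).
\]
We may therefore apply symmetries to $\Phi_n$ and $(\gamma_n,h_n)$ together, and \eqref{close} is preserved.

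\medskip
\noindent\textbf{Step 1: The modulus of $h_n$.}
By \eqref{energy} and \eqref{close}, $|h_n|$ is a maximizing sequence in Lemma \ref{HLS}. After a time translation and a dilation, we may assume that $|h_n|\to h_0$ in $L^{q'}$.

\medskip
\noindent\textbf{Step 2: Phases and speeds.}
Write $h_n=\sigma_n|h_n|$ with $|\sigma_n|=1$, and set
\[
k_n(t,t'):=\frac1{\kappa(v_*)}\,\kappa\Big(\frac{|\gamma_n(t)-\gamma_n(t')|}{|t-t'|}\Big)\in(0,1].
\]
By Step 1 and Lemma \ref{HLS}, replacing $|h_n|$ with $h_0$ changes the double integral in \eqref{energy} by $o(1)$. Hence
\[
\iint\Big(1-k_n(t,t')\,\mathrm{Re}\big(\sigma_n(t)\overline{\sigma_n(t')}\big)\Big)\frac{h_0(t)h_0(t')}{|t-t'|^\theta}\,dt\,dt'\to0 .
\]
The integrand is nonnegative, so along a subsequence it tends to $0$ almost everywhere. By Lemma \ref{speed}, for almost every $(t,t')$,
\begin{equation}\label{ae}
\sigma_n(t)\overline{\sigma_n(t')}\to1,\qquad |\gamma_n(t)-\gamma_n(t')|\to v_*|t-t'| .
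\end{equation}

\medskip
\noindent\textbf{Step 3: The curves converge to a line.}
By Fubini's theorem there are $t_1\neq t_2$ such that \eqref{ae} holds at $(t_1,t_2)$, and at $(t,t_1)$ and $(t,t_2)$ for almost every $t$. Along a subsequence,
\[
\frac{\gamma_n(t_2)-\gamma_n(t_1)}{t_2-t_1}\to v,\qquad |v|=v_* .
\]
After a spatial translation and a change of phase, we may assume that $\gamma_n(t_1)=vt_1$ and $\sigma_n(t_1)=1$. Then $\gamma_n(t_2)\to vt_2$. Also $\sigma_n\to1$ almost everywhere, so $h_n\to h_0$ in $L^{q'}$.

For almost every $t$, the sequence $\gamma_n(t)$ is bounded, and each of its limit points $y$ satisfies
\[
|y-vt_1|=v_*|t-t_1|,\qquad |y-vt_2|=v_*|t-t_2| .
\]
These two spheres are tangent at $vt$, so $y=vt$. Thus $\gamma_n(t)\to vt$ almost everywhere.

\medskip
\noindent\textbf{Step 4: Strong convergence.}
By Lemma \ref{curve},
\[
\|\Phi_{\gamma_n,h_n}-\Phi_{\gamma_n,h_0}\|_X\leq M\|h_n-h_0\|_{q'}\to0 .
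\]
Since $h_0\in L^1$, dominated convergence gives $\Phi_{\gamma_n,h_0}\to\Psi_v$ pointwise. Moreover $\|\Phi_{\gamma_n,h_0}\|_X\leq M=\|\Psi_v\|_X$. The convergence is therefore weak in $X$, and then strong. Now \eqref{close} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\Phi$ be the amplitude of a maximizer, with $\|\Phi\|_X=1$. Proposition \ref{compact}, applied to the constant sequence, gives symmetries $g_n$ with $g_n\Phi\to\Psi_v/M\neq0$.

We claim that the parameters of $g_n$ stay in a compact set. Otherwise, along a subsequence, $\langle g_n\Phi',\Phi''\rangle_X\to0$ for all $\Phi',\Phi''\in\D$. Indeed, if $\mu_n$ tends to $0$ or $\infty$, the supports are eventually disjoint. If $\mu_n\to\mu\in(0,\infty)$ and $|(t_n,x_n)|\to\infty$, we integrate by parts in $\lambda$ and use that $|t_n+x_n\cdot\omega|\to\infty$ in measure on $\Sp^{d-1}$. By density we would then have $g_n\Phi\rightharpoonup0$, which is a contradiction.

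Passing to a convergent subsequence of the parameters, we obtain a symmetry $g$ with $g\Phi=\Psi_v/M$. This is the stated classification.
\end{proof}

\section{THE $L_t^qL_x^r$ STRICHARTZ INEQUALITIES FOR LARGE $r$}
In this section $d\geq3$. Put $r_0=2d/\theta$ and $q_\infty=2/\theta$. For $r_0<r<\infty$, the scaling condition reads $1/q=(1-r_0/r)/q_\infty$. H\"older's inequality and \eqref{sob} give
\begin{equation}\label{holder}
\|u\|_{L_t^qL_x^r}\leq\|u\|_{L_t^{q_\infty}L_x^\infty}^{1-r_0/r}\,\big(C\|u\|_{\Hs}\big)^{r_0/r},
\end{equation}
with $C$ independent of $r$.

\subsection{Proof of Theorem \ref{break} for $s>\frac{d-1}2$}
Here $\theta<1$, so Section 3 applies with exponent $q_\infty$. By \eqref{holder},
\[
\limsup_{r\to\infty}W_{q,r}\leq W_{q_\infty,\infty}.
\]
If $u$ has amplitude in $\D$, then $\|u(t)\|_r\to\|u(t)\|_\infty$ for each $t$. Fatou's lemma gives
\[
\liminf_{r\to\infty}\|u\|_{L_t^qL_x^r}\geq\|u\|_{L_t^{q_\infty}L_x^\infty}.
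\]
By density of $\D$, we conclude that $W_{q,r}\to W_{q_\infty,\infty}$.

Let $r_n\to\infty$, and let $u_n$ be corresponding maximizers with $\|u_n\|_{\Hs}=1$. By \eqref{holder}, $\|u_n\|_{L_t^{q_\infty}L_x^\infty}\to W_{q_\infty,\infty}$. Proposition \ref{compact} now gives the convergence stated in the theorem.

Let $\mathcal{R}\subset X$ be the set of $\Phi$ for which $|\Phi(\lambda,\omega)|$ does not depend on $\omega$. This set is closed. By \eqref{sym}, it is invariant under symmetries and contains the amplitude of every radial solution.

On the other hand, $\Psi_v\notin\mathcal{R}$ when $|v|=v_*$. Indeed, $\Psi_v$ is continuous by \eqref{Psi}. It equals $\widehat{h_0}(0)>0$ for all $\lambda$ when $1+v\cdot\omega=0$, and it tends to $0$ as $\lambda\to\infty$ for every other $\omega$. So there is no sequence of radial maximizers with $r_n\to\infty$. \qed

\subsection{Proof of Theorem \ref{rate}}
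Now $\theta=1$. Put $\epsilon=2d/r$, so that $q(1-\epsilon)=2$. For a bounded, compactly supported function $F$ on $\R\times\R^d$, let
\[
\Phi_F(\lambda,\omega):=\iint e^{-i\lambda(t+x\cdot\omega)}F(t,x)\,dt\,dx .
\]
If $u$ has amplitude $\Phi\in\D$, then $\iint u\overline F=\langle\Phi,\Phi_F\rangle_X$.

Let $A(z)=\int F(z+z')\overline{F(z')}\,dz'$, where $z=(t,x)$. Plancherel's theorem in $\lambda$ gives
\[
\int_\R|\Phi_F(\lambda,\omega)|^2d\lambda=2\pi\int_{\R^d}A(-x\cdot\omega,x)\,dx .
\]
For fixed $x\neq0$, the variable $t=-x\cdot\omega$ has density $\frac{|\Sp^{d-2}|}{|\Sp^{d-1}|}k(t,x)$ under $d\omega$, where
\[
k(t,x):=\frac1{|x|}\Big(1-\frac{t^2}{|x|^2}\Big)^{\frac{d-3}2}\mathbf{1}_{|t|<|x|}.
\]
By duality and \eqref{iso}, it follows that
\begin{equation}\label{TT}
W_{q,r}^2=\frac{\pi|\Sp^{d-2}|}{(2\pi)^d}\,I_r,\qquad I_r:=\sup_{F\neq0}\frac{\iint k(z-z')F(z)\overline{F(z')}\,dz\,dz'}{\|F\|_{L_t^{q'}L_x^{r'}}^2}.
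\end{equation}
Note that
\[
\sup|t|\,k(t,x)=\sup_{0<\beta<1}\beta(1-\beta^2)^{\frac{d-3}2}=m_d .
\]
We must show that $I_r/r\to m_d/(de)$.

\medskip
\noindent\textbf{Step 1: The lower bound.}
Let $0<\eta<m_d/2$, and choose $v$ with $|v|>1$ and $k(1,v)>m_d-\eta$. Let $B_\rho\subset\R^d$ be the ball of radius $\rho=e^{-1/\epsilon}$ about the origin, and put
\[
F(t,x)=\mathbf{1}_{[0,1]}(t)\,|B_\rho|^{-1}\mathbf{1}_{B_\rho}(x-vt).
\]
Then $\|F\|_{L_t^{q'}L_x^{r'}}^2=|B_\rho|^{-2/r}\to e$ as $r\to\infty$.

The kernel $k$ is nonnegative, even, homogeneous of degree $-1$, and continuous at $(1,v)$. So there is $R$, independent of $r$, with the following property. If $z,z'$ lie in the support of $F$ and $|t-t'|\geq R\rho$, then $k(z-z')\geq(m_d-2\eta)/|t-t'|$. For large $r$, the numerator in \eqref{TT} is therefore at least
\[
2(m_d-2\eta)\int_{R\rho}^1\frac{1-y}y\,dy\geq(m_d-2\eta)\Big(\frac rd-2\log R-2\Big).
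\]
Letting $r\to\infty$ and then $\eta\to0$, we obtain $\liminf I_r/r\geq m_d/(de)$.

\medskip
\noindent\textbf{Step 2: The upper bound.}
Since $|t|k\leq m_d$ and $|x|k\leq1$, for every $\delta>0$ we have
\[
k(t,x)\leq(m_d+\delta)\,(t^2+\delta^2|x|^2)^{-1/2}.
\]
Write $|F(t,x)|=G(t,\delta x)$. A change of variables gives
\[
I_r\leq(m_d+\delta)\,\delta^{-\epsilon}\,\sup_{G\neq0}\frac{\iint|z-z'|^{-1}G(z)G(z')\,dz\,dz'}{\|G\|_{L_t^{q'}L_x^{r'}}^2}.
\]
The Fourier transform of $|z|^{-1}$ on $\R^{d+1}$ is $N_d|\zeta|^{-d}$. By duality, the last supremum is at most $N_dS_r^2$, where $S_r$ is the norm of the embedding $\dot H^{d/2}(\R^{d+1})\subset L_t^qL_x^r$.

Let $w$ be a Schwartz function on $\R^{d+1}$. Lemma \ref{GN}, applied at each time, and the relation $q(1-\epsilon)=2$ give
\[
\|w\|_{L_t^qL_x^r}\leq C_r\,\|w\|_{L_t^2\dot H_x^{d/2}}^{1-\epsilon}\,\|w\|_{L_t^\infty\dot H_x^{(d-1)/2}}^{\epsilon}.
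\]
The first norm on the right is at most $\|w\|_{\dot H^{d/2}(\R^{d+1})}$. By the trace theorem, the second is at most $C\|w\|_{\dot H^{d/2}(\R^{d+1})}$. Hence $S_r\leq C^\epsilon C_r$, and Lemma \ref{GN} gives
\[
\limsup_{r\to\infty}\frac{I_r}r\leq\frac{m_d+\delta}{de}.
\]
Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{break} for $s=\frac{d-1}2$}
We use the maximal function argument of Klainerman and Machedon \cite{KlainermanMachedon}. If $u$ is radial about the origin, its amplitude does not depend on $\omega$. Since $\theta=1$, \eqref{plane} becomes
\[
u(t,x)=\int_{\Sp^{d-1}}g(t+x\cdot\omega)\,d\omega,\qquad \|g\|_{L^2(\R)}\leq C\|u\|_{\Hs}.
\]
For $d\geq3$, the density of $x\cdot\omega$ is even and nonincreasing on $[0,\infty)$. So $|u(t,x)|$ is bounded by the Hardy--Littlewood maximal function of $g$ at $t$, and
\[
\|u\|_{L_t^2L_x^\infty}\leq C\|u\|_{\Hs}.
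\]
By \eqref{holder}, the quotient $\|u\|_{L_t^qL_x^r}/\|u\|_{\Hs}$ is bounded on radial solutions, uniformly in $r>r_0$. But $W_{q,r}\to\infty$ by Theorem \ref{rate}. Hence no maximizer is radial for large $r$. \qed

\section{APPENDIX A}
\begin{proof}[Proof of Lemma \ref{speed}]
The variable $\omega_1$ has density $p(y)=c_d(1-y^2)^{(d-3)/2}$ on $(-1,1)$. Let $P=|\cdot|^{-\theta}*p$, so that $\kappa(\rho)=\rho^{-\theta}P(1/\rho)$ for $\rho>0$.

The density $p$ is bounded if $d\geq3$. If $d=2$, it lies in $L^b$ for all $b<2$, and $\theta<\frac12$. In both cases H\"older's inequality shows that $P$ is continuous. It is also even and positive, and it is smooth away from $\pm1$. Hence $\kappa$ is positive and continuous, it is smooth for $\rho\neq1$, and it tends to $0$ at infinity.

For $0\leq\rho<1$,
\[
\kappa(\rho)=\frac12\int\big[(1+\rho\omega_1)^{-\theta}+(1-\rho\omega_1)^{-\theta}\big]d\omega ,
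\]
which is strictly increasing by convexity. So every maximum point lies in $[1,\infty)$.

The function $K(t,x)=\int|t+x\cdot\omega|^{-\theta}d\omega$ is a superposition of plane waves, so it solves the wave equation in the sense of distributions. For $t>0$ it equals $t^{-\theta}\kappa(|x|/t)$. It follows that, for $\rho>1$,
\[
(\rho^2-1)\kappa''+\Big(2(\theta+1)\rho-\frac{d-1}\rho\Big)\kappa'+\theta(\theta+1)\kappa=0 .
\]
Thus $\kappa''<0$ at every critical point in $(1,\infty)$, and $\kappa$ has no local minimum there. Two distinct maximum points would have a local minimum between them. So the maximum point $v_*$ is unique. It remains to locate it.

\medskip
\noindent\textbf{Case 1: $d=2$.}
Writing $K=|x|^{-\theta}P(t/|x|)$ in the wave equation gives, for $|\beta|<1$,
\[
\big((1-\beta^2)^{\theta+\frac12}P'(\beta)\big)'=\theta^2(1-\beta^2)^{\theta-\frac12}P(\beta)>0 .
\]
Since $P'(0)=0$, the function $P$ increases on $(0,1)$. So $\kappa(\rho)=\rho^{-\theta}P(1/\rho)$ decreases on $(1,\infty)$, and $v_*=1$.

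\medskip
\noindent\textbf{Case 2: $d=3$.}
For $\rho\geq1$,
\begin{equation}\label{k3}
\kappa(\rho)=\frac{(\rho+1)^{1-\theta}+(\rho-1)^{1-\theta}}{2(1-\theta)\rho}.
\end{equation}
The right derivative at $\rho=1$ is $+\infty$, so $v_*>1$.

\medskip
\noindent\textbf{Case 3: $d\geq4$.}
Substitute $y=1+\rho\omega_1$ and keep only $0<y<2$. For $\rho\geq1$ this gives
\[
\kappa(\rho)\geq c_d\,\rho^{2-d}\int_0^2y^{-\theta}\big(\rho^2-1+y(2-y)\big)^{\frac{d-3}2}dy,
\]
with equality at $\rho=1$. The integrand increases with $\rho$. By Fatou's lemma, the lower right derivative of $\log\kappa$ at $\rho=1$ is at least
\[
2-d+(d-3)\,\frac{\int_0^2y^{-\theta}(y(2-y))^{\frac{d-5}2}dy}{\int_0^2y^{-\theta}(y(2-y))^{\frac{d-3}2}dy}.
\]
If $2\theta\geq d-3$, this is $+\infty$. Otherwise, evaluating the beta integrals, it equals
\[
2-d+\frac{(d-2-\theta)(d-3-\theta)}{d-3-2\theta}=\frac{\theta(\theta+1)}{d-3-2\theta}>0 .
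\]
Hence $v_*>1$.
\end{proof}

\section{APPENDIX B}
The following estimate is of the Moser--Trudinger type studied by Adams \cite{Adams} and Ozawa \cite{Ozawa}. We give a proof because we need the constant.

\begin{lemma}\label{GN}
Let $d\geq3$, $r>2d$ and $\epsilon=2d/r$. For all Schwartz functions $f$ on $\R^d$,
\[
\|f\|_{L^r}\leq C_r\,\|f\|_{\dot H^{d/2}}^{1-\epsilon}\,\|f\|_{\dot H^{(d-1)/2}}^{\epsilon},\qquad\text{where}\quad\limsup_{r\to\infty}\frac{N_dC_r^2}r\leq\frac1{de}.
\]
\end{lemma}

\begin{proof}
After a dilation and multiplication by a constant, we may assume that both norms on the right equal $1$. Put $b^2=|\Sp^{d-1}|/(2\pi)^d=2/N_d$.

For $R\geq1$, write $f=f_{\leq R}+f_{>R}$, according to whether $|\xi|\leq R$ or $|\xi|>R$. Apply the Cauchy--Schwarz inequality separately on $|\xi|\leq1$ and on $1<|\xi|\leq R$. This gives the first of the bounds
\[
\|f_{\leq R}\|_{L^\infty}\leq b+b\sqrt{\log R},\qquad \|f_{>R}\|_{L^2}^2\leq R^{-d},
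\]
and the second follows from Plancherel's theorem. Take $R=e^{y^2/b^2}$. By Chebyshev's inequality,
\[
\big|\{|f|>b+1+y\}\big|\leq e^{-dy^2/b^2}\qquad(y\geq0).
\]
Therefore
\[
\|(|f|-b-1)_+\|_{L^r}^r\leq\int_0^\infty ry^{r-1}e^{-dy^2/b^2}dy=\Big(\frac{b^2}d\Big)^{r/2}\Gamma\Big(\frac r2+1\Big).
\]
By the Sobolev embedding $\dot H^{(d-1)/2}\subset L^{2d}$,
\[
\|\min\{|f|,b+1\}\|_{L^r}\leq(b+1)^{1-\epsilon}\|f\|_{L^{2d}}^{\epsilon}\leq C,
\]
with $C$ independent of $r$. So we may take $C_r=C+b\,d^{-1/2}\,\Gamma(\frac r2+1)^{1/r}$. Stirling's formula gives $C_r^2/r\to b^2/(2de)=1/(N_d\,de)$.
\end{proof}

\end{document}
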